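\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,microtype,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bfS}{\mathbb{S}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\Qm}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Ind}{\mathbb{I}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tf}{\tau_{\mathrm{fix}}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof of quasi-stationarity for the\\ stochastic FKPP equation on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan and Tough proved that the stochastic FKPP equation on the circle,
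\[
\partial_t u=\frac{\alpha}{2}\Delta u+\beta\,u(1-u)+\sqrt{\gamma\,u(1-u)}\,\dot W,
\]
has a unique quasi-stationary distribution, that this distribution attracts every initial law, and that the tail of the fixation time is asymptotically exponential. We give a short proof of these results which uses no dual particle system. It also shows that the convergence holds in total variation, a question they left open, and at an exponential rate. The main point is that the killed semigroup is compact. Indeed, two ordered neutral solutions can be coupled so that their difference is a third neutral solution, and a solution of small mass dies out quickly. The Krein--Rutman theorem then applies as it does in finite dimensions.
\end{abstract}

\section{Introduction}

Write $\bfS=\R/\mathbb{Z}$, and fix $\alpha,\gamma\in(0,\infty)$ and $\beta\in\R$. The stochastic Fisher--Kolmogorov--Petrovsky--Piscunov (FKPP) equation is
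\begin{equation}\label{fkpp}
\partial_t u=\frac{\alpha}{2}\Delta u+\beta\,u(1-u)+\sigma(u)\,\dot W
\quad\text{on }(0,\infty)\times\bfS,\qquad \sigma(u):=\sqrt{\gamma u(1-u)},
\end{equation}
with $\dot W$ a space-time white noise. Let $(S_t)$ be the heat semigroup generated by $\frac\alpha2\Delta$ on $\bfS$, and $p(t,x,y)$ its kernel. We read \eqref{fkpp} in the mild sense of \cite{Walsh}:
\begin{equation}\label{mild}
\begin{split}
u_t(x)=S_tu_0(x)&+\beta\int_0^tS_{t-s}\big(u_s(1-u_s)\big)(x)\,ds\\
&+\int_{\bfS\times[0,t]}p(t-s,x,y)\,\sigma(u_s(y))\,dW(y,s).
\end{split}
\end{equation}
In population genetics, $u_t(x)\in[0,1]$ is the local frequency of one of two types, and $\beta$ is its selective advantage. The case $\beta=0$ is called \textbf{neutral}. Eventually one type takes over, and $u$ stays at one of the constant functions $\mathbf 0$ and $\mathbf 1$. This is called fixation. Fan and Tough \cite{FT} showed that the law of $u_t$, given that fixation has not occurred, converges to a unique quasi-stationary distribution (QSD).

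\medskip
\noindent{\bf The proof by duality. }
As far as we know, the argument of \cite{FT} is the only existing proof. It passes back and forth between \eqref{fkpp} and a killed system of two-type branching-coalescing Brownian motions. Schauder's theorem gives a QSD for the neutral dual, and hence an eigenfunction for the neutral equation. With a Feller property, a second use of Schauder's theorem gives a QSD for \eqref{fkpp}, and hence an eigenfunction for the dual. Harris' theorem is then applied to a Doob transform of the dual, using the fact that coalescing Brownian motions come down from infinity. The resulting convergence is carried back to \eqref{fkpp} through moments.

\medskip
\noindent{\bf Spectral methods for QSDs. }
The classical route to a QSD is to show that the killed semigroup is compact and irreducible. See \cite{LRR} for a degenerate diffusion, \cite{Adams} for reaction-diffusion equations with additive noise, and \cite{GNW} for general criteria based on the strong Feller property. The obstacle for \eqref{fkpp} is that $\sigma$ vanishes, and is not Lipschitz, at values which the solution does attain. The strong Feller theorem of \cite{PZ} requires non-degenerate noise, and that of \cite{SZ} requires a singular drift repelling the solution from the zeros of the noise coefficient.

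\medskip
\noindent{\bf Contributions. }
We show that the classical route is nevertheless available. It takes a coupling (Proposition \ref{P:coupling}), an extinction estimate from It\^o's formula for the total mass (Lemma \ref{L:ext}), and a change of measure (Proposition \ref{P:irr}). We recover both main theorems of \cite{FT}, for all parameters and all initial laws. We also obtain exponential convergence in total variation, which answers the question in \cite[Remark 2.6]{FT}.

No result of \cite{FT} is used. About \eqref{fkpp} we assume only its well-posedness, without which the theorems cannot be stated. (Uniqueness in law is classically proved by duality, which plays no other part here.) We do not reprove the results of \cite{FT} on the dual process or their explicit neutral formulas.

Several ideas are borrowed. Coupling two solutions on the circle so that the mass of their difference hits zero is due to Mueller \cite{Mueller93}. The system that provides our coupling is the neutral case of the tracer dynamics of Hallatschek and Nelson \cite{HN}, constructed on $\R$ by Durrett and Fan \cite[Theorem 4]{DF}. The proof of irreducibility combines the usual Girsanov argument \cite{PZ} with Mueller's device of spreading positivity over many short time steps \cite{Mueller91}. Selection is removed by Girsanov's theorem as in \cite{MMR,FT}.

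\medskip
\noindent{\bf Organization. }
Section \ref{S:main} states the results, and Section \ref{S:coupling} constructs the coupling. Section \ref{S:overview} deduces the theorems from two propositions, which are proved in Section \ref{S:proofs}. The appendix contains standard facts and estimates.

\section{Main results for stochastic FKPP}\label{S:main}

Let $\calB$ and $\calC$ be the sets of Borel and of continuous functions from $\bfS$ to $[0,1]$, with the uniform norm. Put $\av f:=\int_\bfS f(x)\,dx$ and
\[
\calB_*:=\{f\in\calB:0<\av f<1\},\qquad \calC_*:=\calC\setminus\{\mathbf 0,\mathbf 1\}.
\]
We write $\calP(E)$ for the Borel probability measures on $E$. For a signed measure $\nu$ we set $\nu(F):=\int F\,d\nu$ and $\|\nu\|_\TV:=\sup_{|F|\le1}|\nu(F)|$.

For each $f\in\calB$, equation \eqref{fkpp} has a $[0,1]$-valued solution with $u_0=f$ which is continuous on $(0,\infty)\times\bfS$. It is unique in law, and it is a Markov process for which $\mathbf 0$ and $\mathbf 1$ are absorbing; see \cite{Shiga88,Shiga94,HT}, and \cite{KT} for much more general drifts. Its law is denoted by $\Pm_f$, or by $\Pm_\mu$ if $u_0$ has law $\mu$. The law of the neutral solution is denoted by $\Pm^0_f$.

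The \textbf{fixation time} is $\tf:=\inf\{t\ge0:u_t\in\{\mathbf 0,\mathbf 1\}\}$, and the \textbf{killed semigroup} is
\[
P_tF(f):=\E_f[F(u_t);\,\tf>t].
\]
It acts on the Banach space $\calX$ of bounded Borel functions on $\calB_*$. We extend each $F\in\calX$ by zero to $\calB$, so that $P_tF(f)=\E_f[F(u_t)]$ for all $f\in\calB$. For $t>0$ the measures $P_t(f,\cdot)$ are carried by $\calC_*$.

A \textbf{QSD} is a law $\pi\in\calP(\calB_*)$ with $\Pm_\pi(u_t\in\cdot\mid\tf>t)=\pi$ for all $t\ge0$. A \textbf{right eigenfunction} with eigenvalue $\lambda>0$ is a bounded Borel function $h\ge0$, not identically zero, with $P_th=\lambda^th$ for all $t\ge0$.

The next two statements contain Theorems 2.1 and 2.3 of \cite{FT}.

\begin{thm}\label{T:qsd}
Equation \eqref{fkpp} has exactly one QSD $\pi$, and $\pi\in\calP(\calC_*)$. For every $\mu\in\calP(\calB_*)$,
\[
\Pm_\mu(u_t\in\cdot\mid\tf>t)\to\pi\qquad\text{as }t\to\infty
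\]
in total variation, and therefore weakly in $\calP(\calC_*)$.
\end{thm}

\begin{thm}[Right eigenpair and fixation time]\label{T:fix}
Let $\lambda:=\Pm_\pi(\tf>1)$. Then $\lambda\in(0,1)$ and the following hold.
\begin{itemize}
\item[(i)] There is a continuous, strictly positive right eigenfunction $h$ on $\calB_*$ with eigenvalue $\lambda$. Every right eigenfunction on $\calB_*$, or on $\calC_*$, is a multiple of $h$ on that set.
\item[(ii)] For every $\mu\in\calP(\calB_*)$ we have $\lambda^{-t}\,\Pm_\mu(\tf>t)\to\mu(h)/\pi(h)$ as $t\to\infty$. There is a constant $C'<\infty$, independent of $\mu$, such that
\[
\frac{\mu(h)}{\|h\|_\infty}\,\lambda^t\le\Pm_\mu(\tf>t)\le C'\lambda^t\qquad\text{for all }t\ge0.
\]
\end{itemize}
\end{thm}

Both will follow from a single estimate.

\begin{thm}[Spectral gap]\label{T:gap}
There are $\lambda\in(0,1)$, a law $\pi\in\calP(\calC_*)$ of full support, and a continuous, strictly positive $h\in\calX$, such that $\pi(h)=1$, $\pi P_t=\lambda^t\pi$ and $P_th=\lambda^th$ for all $t\ge0$. Moreover, for some $C,\varrho\in(0,\infty)$,
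\begin{equation}\label{gap}
\big\|\lambda^{-t}\mu P_t-\mu(h)\,\pi\big\|_\TV\le Ce^{-\varrho t}
\qquad\text{for all }t\ge0,\ \mu\in\calP(\calB_*).
\end{equation}
\end{thm}

\section{Coupling for neutral solutions}\label{S:coupling}

Consider a neutral population with three types. The frequency of any one type solves the neutral equation, and so does the combined frequency of any two. This suggests the following statement.

\begin{prop}[Additive coupling]\label{P:coupling}
Let $f,g\in\calB$ with $f\le g$. There are processes $u$ and $v$ on one probability space such that $u$, $v$ and $v-u$ have laws $\Pm^0_f$, $\Pm^0_g$ and $\Pm^0_{g-f}$ respectively.
\end{prop}

\begin{proof}
Put $(f^1,f^2,f^3):=(f,\,g-f,\,1-g)$. Let $W^{12},W^{13},W^{23}$ be independent white noises, and $W^{ji}:=-W^{ij}$. For $z\in\R^3$ let $\hat z_i:=(z_i\vee0)\wedge1$ and $\sigma_{ij}(z):=\sqrt{\gamma\hat z_i\hat z_j}$. We solve the martingale problem for
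\[
\partial_tU^i=\frac\alpha2\Delta U^i+\sum_{j\ne i}\sigma_{ij}(U)\,\dot W^{ij},\qquad U^i_0=f^i,\qquad i=1,2,3.
\]

\noindent{\bf Step 1: Existence. }
We use the usual compactness argument. Define $U^{n,i}_t:=S_tf^i+Z^{n,i}_t$, successively on the intervals $[\frac kn,\frac{k+1}n]$, by
\[
Z^{n,i}_t(x):=\sum_{j\ne i}\int_{\bfS\times[0,t]}p(t-s,x,y)\,\sigma_{ij}\big(U^n_{\lfloor ns\rfloor/n}(y)\big)\,dW^{ij}(y,s).
\]
By antisymmetry, $\sum_iZ^{n,i}=0$. By Lemma \ref{L:conv}, the sequence $(Z^n)$ is tight in $C([0,\infty)\times\bfS;\R^3)$. Passing to a subsequence and using Skorokhod's representation, we may assume that $Z^n\to Z$ locally uniformly, almost surely. Set $U^i_t:=S_tf^i+Z^i_t$. Then $\sum_iU^i=1$, and $U^n_{\lfloor ns\rfloor/n}\to U_s$ uniformly on $\bfS$ for each $s>0$.

For $\phi\in C^\infty(\bfS)$ let
\[
N^i_t(\phi):=\av{U^i_t\phi}-\av{f^i\phi}-\frac\alpha2\int_0^t\av{U^i_s\phi''}\,ds,
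\qquad
A^i_t(\phi):=\sum_{j\ne i}\int_0^t\av{\sigma_{ij}(U_s)^2\phi^2}\,ds.
\]
Then $N^i(\phi)$ and $N^i(\phi)^2-A^i(\phi)$ are continuous martingales. Indeed, their analogues for $U^n$, with the delayed time inside $\sigma_{ij}$, are martingales by the stochastic Fubini theorem. At each time these converge almost surely, and they are bounded in $L^2$ because $\sigma_{ij}$ is bounded.

\smallskip
\noindent{\bf Step 2: Non-negativity. }
Fix $i$ and consider the random open set $O:=\{(t,x):t>0,\ U^i_t(x)<0\}$. On $O$ every $\sigma_{ij}(U)$ vanishes. So if $(s,s')\times J\subset O$ for an open arc $J$, then $A^i(\phi)$ is constant on $(s,s')$ for all $\phi\in C_c^\infty(J)$.

Almost surely, a continuous martingale is constant on every interval on which its quadratic variation is constant \cite[Proposition IV.1.13]{RY}. Apply this to a countable $C^2$-dense subset of $C_c^\infty(J)$, for every arc $J$ with rational endpoints. We find that, almost surely, $\partial_tU^i=\frac\alpha2\Delta U^i$ in $O$ in the sense of distributions. The heat operator is hypoelliptic, so $U^i$ is a smooth solution in $O$.

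Suppose that $O$ contains a point with time coordinate $T$. We have $U^i\ge Z^i$, and $Z^i_t\to0$ uniformly as $t\downarrow0$. Hence $e^{-t}U^i_t(x)$ attains a negative minimum over $(0,T]\times\bfS$, at a point of $O$. At that point $\partial_tU^i\le U^i<0\le\frac\alpha2\Delta U^i$, a contradiction. Thus $U^i\ge0$.

\smallskip
\noindent{\bf Step 3: The marginals. }
The $U^i$ are non-negative and sum to $1$, so $\sum_{j\ne i}\sigma_{ij}(U)^2=\gamma U^i(1-U^i)$. Therefore $U^i$ and $1-U^i$ both solve the neutral martingale problem recalled in the appendix. Take $u:=U^1$ and $v:=1-U^3$, so that $v-u=U^2$.
\end{proof}

\section{Overview of the proofs of the main results}\label{S:overview}

The theorems rest on two properties of the killed semigroup. We state them here, deduce the theorems, and prove the two properties in Section \ref{S:proofs}.

\begin{prop}[Strong Feller property and compactness]\label{P:compact}
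For each $t>0$ there is a non-decreasing function $\omega_t$ with $\omega_t(0+)=0$ such that
\begin{equation}\label{SF}
|P_tF(f)-P_tF(g)|\le\|F\|_\infty\,\omega_t\big(\av{|f-g|}\big)\qquad\text{for all }F\in\calX,\ f,g\in\calB.
\end{equation}
Moreover, $P_t:\calX\to\calX$ is compact.
\end{prop}

\begin{prop}[Irreducibility]\label{P:irr}
We have $P_T(f,G)>0$ for every $T>0$, every $f\in\calB_*$ and every non-empty open subset $G$ of $\calC_*$.
\end{prop}

We use the Krein--Rutman theorem in the following form \cite[Theorem 19.2]{Deimling}. \emph{Let $K$ be a closed convex cone in a real Banach space, with $K\cap(-K)=\{0\}$ and $K-K$ dense. Let $P$ be a compact operator with $PK\subset K$ and spectral radius $\lambda>0$. Then $Ph=\lambda h$ for some $h\in K\setminus\{0\}$, and $\pi\circ P=\lambda\pi$ for some non-zero continuous linear functional $\pi$ which is non-negative on $K$.}

We also need the equation for the total mass $M_t:=\av{u_t}$. Define
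\[
V(f):=\av{f(1-f)},\qquad a(f):=\av f\,(1-\av f),
\]
so that $0\le V\le a$ by Jensen's inequality. Integrating \eqref{mild} over $\bfS$ gives
\begin{equation}\label{mass}
dM_t=\beta V(u_t)\,dt+dN_t,\qquad d[N]_t=\gamma V(u_t)\,dt,
\end{equation}
where $N_t:=\int_{\bfS\times[0,t]}\sigma(u)\,dW$ is a continuous martingale.

\begin{proof}[\bf Proof of Theorem \ref{T:gap}]
{\bf Step 1: The eigentriple. }
By \eqref{mass} and It\^o's formula, the drift of $a(u_t)$ is
\[
\big(\beta(1-2M_t)-\gamma\big)V(u_t)\ge-(|\beta|+\gamma)\,a(u_t).
\]
Hence $P_ta\ge e^{-(|\beta|+\gamma)t}a$, and the spectral radius $\lambda$ of $P_1$ is positive. Apply the Krein--Rutman theorem to $P_1$ and the cone of non-negative functions in $\calX$. We obtain $h$ and $\pi$, and normalize so that $\pi(1)=1$.

If $F_n\downarrow0$ pointwise in $\calX$, then $P_1F_n\to0$ pointwise, and therefore uniformly by compactness. So $\pi(F_n)=\lambda^{-1}\pi(P_1F_n)\to0$, which shows that $\pi$ is a probability measure. Since $\pi=\lambda^{-1}\pi P_1$, it is carried by $\calC_*$, and it has full support by Proposition \ref{P:irr}.

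We shall use the following observation three times:
\begin{equation}\label{obs}
\begin{gathered}
\text{if $P_1F=\zeta F$ with $\zeta\ne0$ and $F\ne0$,}\\
\text{then $F$ is continuous and does not vanish identically on $\calC_*$.}
\end{gathered}
\end{equation}
This holds by \eqref{SF}, and because $P_1F$ depends only on $F|_{\calC_*}$. In particular, $h$ is continuous, and $h=\lambda^{-1}P_1h>0$ on $\calB_*$ by Proposition \ref{P:irr}. We normalize so that $\pi(h)=1$.

\smallskip
\noindent{\bf Step 2: The gap. }
Allow complex-valued functions, and consider the closed $P_1$-invariant subspace $\calX_0:=\{F:\pi(F)=0\}$. Suppose that $P_1F=\zeta F$ with $F\in\calX_0\setminus\{0\}$ and $\zeta\ne0$. By \eqref{obs}, $F$ is continuous and $\pi(|F|)>0$.

If $|P_1F(f)|=P_1|F|(f)$ for some $f\in\calB_*$, then $F=e^{i\theta}|F|$ almost everywhere with respect to $P_1(f,\cdot)$, for a constant $\theta$. By continuity and Proposition \ref{P:irr}, the identity then holds on all of $\calC_*$. This contradicts $\pi(F)=0$. Hence $|\zeta||F|<P_1|F|$ on $\calB_*$, and integrating against $\pi$ gives $|\zeta|<\lambda$.

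The non-zero spectrum of a compact operator consists of eigenvalues, so $P_1|_{\calX_0}$ has spectral radius less than $\lambda$. Since $F-\pi(F)h\in\calX_0$ for every $F\in\calX$, the spectral radius formula gives $C,\varrho\in(0,\infty)$ with
\begin{equation}\label{gapn}
\|\lambda^{-n}P_nF-\pi(F)h\|_\infty\le Ce^{-\varrho n}\|F\|_\infty,\qquad n=0,1,2,\dots
\end{equation}

\noindent{\bf Step 3: Continuous time. }
Let $n\to\infty$ in the identities $P_th=\lambda^{-n}P_n(P_th)$ and $\pi(P_tF)=\pi\big(P_t(\lambda^{-n}P_nF)\big)$. By \eqref{gapn},
\[
P_th=c(t)h,\qquad \pi P_t=c(t)\pi,\qquad\text{where }c(t):=\pi(P_th).
\]
Thus $c(t)=\Pm_\pi(\tf>t)$ is monotone and multiplicative, with $c(1)=\lambda$. It follows that $c(t)=\lambda^t$. Taking $g=\mathbf 0$ in \eqref{SF} shows that $P_11<1$ on a non-empty open subset of $\calC_*$, so $\lambda=\pi(P_11)<1$.

Finally, for $t=n+s$ with $s\in[0,1)$,
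\[
\lambda^{-t}P_tF-\pi(F)h=\lambda^{-s}P_s\big(\lambda^{-n}P_nF-\pi(F)h\big).
\]
So \eqref{gapn} holds at all real times with a larger $C$. Integrating against $\mu$ gives \eqref{gap}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:qsd}]
The law $\pi$ of Theorem \ref{T:gap} is a QSD. Given $\mu$, let $\nu:=\lambda^{-t}\mu P_t$. This measure is non-zero, since $\nu(h)=\mu(h)>0$. By the triangle inequality,
\[
\mu(h)\,\Big\|\frac{\nu}{\nu(1)}-\pi\Big\|_\TV\le|\mu(h)-\nu(1)|+\|\nu-\mu(h)\pi\|_\TV.
\]
Both terms on the right are bounded by \eqref{gap}, so
\[
\big\|\Pm_\mu(u_t\in\cdot\mid\tf>t)-\pi\big\|_\TV\le\frac{2C}{\mu(h)}\,e^{-\varrho t}.
\]
Taking $\mu$ to be any QSD gives $\mu=\pi$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:fix}]
Take $h$ and $\lambda$ from Theorem \ref{T:gap}. Let $h'$ be a right eigenfunction with eigenvalue $\lambda'$. If it is given only on $\calC_*$, extend it to $\calB_*$ as $P_1h'/\lambda'$. By \eqref{obs}, $\pi(h')>0$. So the identity $\lambda'\pi(h')=\pi(P_1h')=\lambda\pi(h')$ gives $\lambda'=\lambda$, and then \eqref{gapn} gives $h'=\pi(h')h$. This proves (i).

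The limit and the upper bound in (ii) follow by testing \eqref{gap} on the constant function $1$. The lower bound follows from $\lambda^t\mu(h)=\mu(P_th)\le\|h\|_\infty\Pm_\mu(\tf>t)$.
\end{proof}

\section{Proof of results}\label{S:proofs}

\subsection{Extinction from small mass}

A version of the next lemma is obtained in \cite[Lemma A.4]{FT} from duality and coming down from infinity. We derive it from \eqref{mass}.

\begin{lemma}\label{L:ext}
For each $t>0$,
\[
\sup\big\{\Pm^0_f(u_t\ne\mathbf 0):f\in\calB,\ \av f\le\epsilon\big\}\to0\qquad\text{as }\epsilon\downarrow0.
\]
\end{lemma}

\begin{proof}
We may assume that $f\in\calB_*$. The function $\varphi(m):=\sqrt{m(1-m)}$ satisfies $\varphi''=-\frac14\varphi^{-3}\le-\frac12\varphi^{-2}$ on $(0,1)$. Apply It\^o's formula to $\varphi(M)$ until $M$ leaves $(\frac1n,1-\frac1n)$, take expectations, and let $n\to\infty$. Since $\varphi\ge0$, this gives
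\begin{equation}\label{clock}
\frac\gamma4\,\E^0_f\int_0^{t\wedge\tf}\frac{V(u_s)}{a(u_s)}\,ds\le\varphi(\av f)\le\sqrt{\av f}.
\end{equation}

Fix $\eta>0$. By Lemma \ref{L:basic}(ii) there is a compact set $\Gamma\subset\calC$, independent of $f$, with $\Pm^0_f(u_s\notin\Gamma)\le\eta$ for all $s\in[t/2,t]$. We claim that $V\ge c\,a$ on $\Gamma$ for some $c>0$. If $g\le\frac12$ everywhere or $g\ge\frac12$ everywhere, then $V(g)\ge a(g)/2$. Any other $g\in\Gamma$ takes the value $\frac12$. By equicontinuity it lies in $[\frac14,\frac34]$ on an arc whose length $\ell$ depends only on $\Gamma$, so $V(g)\ge\frac{3\ell}{16}\ge\frac{3\ell}4a(g)$. This proves the claim.

Consequently, for $s\in[t/2,t]$,
\[
\Pm^0_f(\tf>t)\le\eta+\frac1c\,\E^0_f\Big[\frac{V(u_s)}{a(u_s)};\ \tf>s\Big].
\]
Average over $s$ and use \eqref{clock}. Since also $\Pm^0_f(u_t=\mathbf 1)\le\E^0_f[M_t]=\av f$, we obtain
\[
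\Pm^0_f(u_t\ne\mathbf 0)\le\eta+\frac{8}{c\gamma t}\sqrt{\av f}+\av f.
\]
As $\eta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proofs for Section \ref{S:overview}}

\subsubsection*{Proof of Proposition \ref{P:compact}}

Let $\|F\|_\infty\le1$. By comparing both $f$ and $g$ with $f\wedge g$, it suffices to prove \eqref{SF} when $f\le g$. Take $u,v$ from Proposition \ref{P:coupling} and put $w:=v-u\ge0$. Let $D_t\le L:=e^{|\beta|/\gamma}$ be the density \eqref{density} of $\Pm_f$ with respect to $\Pm^0_f$. Then
\begin{align*}
|P_tF(f)-P_tF(g)|&=\big|\E\big[D_t(u)F(u_t)-D_t(v)F(v_t)\big]\big|\\
&\le L\,\E\big|\log D_t(u)-\log D_t(v)\big|+2L\,\Pm(w_t\ne\mathbf 0).
\end{align*}
We have $|V(u_s)-V(v_s)|\le\av{w_s}$ and $\E\av{w_s}=\av{g-f}$. By \eqref{density}, the right-hand side is therefore at most
\[
L\Big(\frac{2|\beta|}\gamma+\frac{\beta^2t}{2\gamma}\Big)\av{g-f}+2L\,\Pm^0_{g-f}(u_t\ne\mathbf 0).
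\]
Now \eqref{SF} follows from Lemma \ref{L:ext}.

For compactness, let $\|F_n\|_\infty\le1$. By \eqref{SF}, the functions $H_n:=P_tF_n$ are uniformly bounded and equicontinuous on the separable space $\calC$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on every compact subset of $\calC$. Given $\eta>0$, take $\Gamma$ from Lemma \ref{L:basic}(ii). Then
\[
\|P_{2t}F_n-P_{2t}F_m\|_\infty=\|P_t(H_n-H_m)\|_\infty\le\sup_\Gamma|H_n-H_m|+2\eta.
\]
So $(P_{2t}F_n)$ is Cauchy along the subsequence. Hence $P_{2t}$ is compact, and $t>0$ was arbitrary. \qed

\subsubsection*{Proof of Proposition \ref{P:irr}}

By Lemma \ref{L:basic}(i) we may take $\beta=0$. We may also take $f\in\calC_*$. Indeed, $M$ is continuous and $M_0\in(0,1)$, so $P_s(f,\calC_*)>0$ for some $s\in(0,T)$, and the Markov property applies at time $s$.

Choose $x_0$ with $0<f(x_0)<1$, and let $I_R$ be the closed ball in $\bfS$ of radius $R$ about $x_0$. Smooth functions with values in $(0,1)$ are dense in $\calC$, so $G$ contains such a function $g$. Fix $\epsilon,R_0>0$ so small that
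\[
2\epsilon\le g\le1-2\epsilon,\qquad
\{g'\in\calC:\|g'-g\|_\infty\le\epsilon\}\subset G,\qquad
\epsilon\le f\le1-\epsilon\ \text{ on }I_{R_0}.
\]

\noindent{\bf Claim. }\emph{The following holds for all sufficiently small $t>0$. If $R\ge R_0$ and $u_0\in\calC$ satisfies $\epsilon\le u_0\le1-\epsilon$ on $I_R$, then}
\[
\Pm^0_{u_0}\big(|u_t-g|\le\epsilon\ \text{ on }I_{R+\sqrt t}\big)>0.
\]

On this event, $u_t$ satisfies the hypothesis of the claim with $R+\sqrt t$ in place of $R$. So we can apply the claim $n$ times with $t=T/n$, using the Markov property. The final radius is $R_0+\sqrt{nT}$, and for large $n$ the final ball is all of $\bfS$. This gives $P_T(f,G)>0$. It remains to prove the claim.

\smallskip
\noindent{\bf Step 1: A target path. }
Let $\delta:=\frac\epsilon2(2\pi\alpha)^{-1/2}e^{-9/\alpha}$, and note that $\delta<\epsilon$. Suppose that $t\le1\wedge R_0^2$ and $K_1t^{1/5}<\delta$, with $K_1$ as in Lemma \ref{L:conv}. Put $\Lambda:=[t/2,t]\times I_{R+2\sqrt t}$.

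Let $(s,x)\in\Lambda$ and lift to $\R$. The interval $[x_0-R,x_0+R]$ contains an interval of length $\sqrt t$ whose points all lie within $3\sqrt t$ of $x$. There the Gaussian density with mean $x$ and variance $\alpha s$ is at least $(2\pi\alpha t)^{-1/2}e^{-9/\alpha}$. Applying this to $u_0$ and to $1-u_0$ gives $2\delta\le S_su_0(x)\le1-2\delta$.

Choose a smooth $\chi:[0,t]\times\bfS\to[0,1]$, supported in $\Lambda$, with $\chi_t=1$ on $I_{R+\sqrt t}$. Define
\[
\psi_s:=S_su_0+\chi_s\,(g-S_su_0),\qquad
b_s:=\Big(\partial_s-\frac\alpha2\Delta\Big)\big[\chi_s\,(g-S_su_0)\big].
\]
Then $b$ is bounded and vanishes outside $\Lambda$, and $\psi_s=S_su_0+\int_0^sS_{s-r}b_r\,dr$. Moreover, $2\delta\le\psi\le1-2\delta$ on $\Lambda$, and $\psi_t=g$ on $I_{R+\sqrt t}$.

\smallskip
\noindent{\bf Step 2: Following the path. }
Let $\theta:=b/\sigma(u)$ where $\delta\le u\le1-\delta$, and $\theta:=0$ elsewhere. This field is bounded and predictable. By Girsanov's theorem, $W-\theta\,dx\,ds$ is a white noise under an equivalent measure $\Qm$. Let $Z$ be the stochastic convolution of $\sigma(u)$ with this noise. By \eqref{mild},
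\begin{equation}\label{track}
u_s-\psi_s=Z_s-\int_0^sS_{s-r}\big(b_r\,\Ind\{u_r\notin[\delta,1-\delta]\}\big)\,dr,\qquad s\le t.
\end{equation}
By Lemma \ref{L:conv}, $\E_\Qm\sup_{s\le t}\|Z_s\|_\infty\le K_1t^{1/5}<\delta$. So the event $\{\sup_{s\le t}\|Z_s\|_\infty<\delta\}$ has positive probability under $\Qm$, and hence under the original measure.

On this event, suppose that there is a first time $s\le t$ with $\|u_s-\psi_s\|_\infty=\delta$. Up to that time, $u\in[\delta,1-\delta]$ on $\Lambda$, so the integral in \eqref{track} vanishes. Then $\|u_s-\psi_s\|_\infty=\|Z_s\|_\infty<\delta$, a contradiction. Hence $\|u_t-\psi_t\|_\infty<\delta<\epsilon$, which proves the claim. \qed

\appendix
\section{Appendix: basic facts about the stochastic FKPP}

We use two standard tools.

\medskip
\noindent{\bf The martingale problem. }
Let $u$ be $[0,1]$-valued and continuous on $(0,\infty)\times\bfS$, with $u_0=f$. Suppose that, for every $\phi\in C^\infty(\bfS)$,
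\[
\av{u_t\phi}-\av{f\phi}-\frac\alpha2\int_0^t\av{u_s\phi''}\,ds
\]
is a continuous martingale with quadratic variation $\gamma\int_0^t\av{u_s(1-u_s)\phi^2}\,ds$. Then $u$ is a mild solution of the neutral equation on an extension of the probability space \cite{KS,Shiga94}. It therefore has law $\Pm^0_f$.

\medskip
\noindent{\bf Girsanov's theorem. }
Let $\theta$ be a bounded predictable field which vanishes after time $t$. Then $W-\theta\,dx\,ds$ is a white noise under the equivalent measure with density $\exp\big(\int\theta\,dW-\frac12\int_0^t\av{\theta_s^2}\,ds\big)$; see \cite[Theorem 10.14]{DPZ}.

\medskip
The next two lemmas are also well known; compare \cite{Walsh}, \cite[Section 2.2]{MMR} and the appendix of \cite{FT}. We include their proofs.

\begin{lemma}[Stochastic convolutions]\label{L:conv}
Let $\xi$ be predictable with $|\xi|\le\sqrt\gamma$. Then
\[
Z_t(x):=\int_{\bfS\times[0,t]}p(t-r,x,z)\,\xi_r(z)\,dW(z,r)
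\]
has a continuous version with $Z_0=0$. Its $\frac15$-H\"older seminorm on $[0,T]\times\bfS$ has expectation at most a constant $K_T$ depending only on $T$, $\alpha$ and $\gamma$.
\end{lemma}

\begin{proof}
Let $s\le t\le T$, put $\rho:=t-s+{\rm d}_\bfS(x,y)^2$, and set $p(r,\cdot,\cdot):=0$ for $r\le0$. Expand
\[
J:=\int_0^t\!\int_\bfS\big(p(t-r,x,z)-p(s-r,y,z)\big)^2\,dz\,dr
\]
by Parseval's identity. The zero mode contributes $t-s$. With $\mu_k:=2\pi^2\alpha k^2$, the mode $k\ne0$ contributes at most
\[
\min\Big(t-s,\frac1{2\mu_k}\Big)+\frac1{2\mu_k}\big|e^{-\mu_k(t-s)}e^{2\pi ikx}-e^{2\pi iky}\big|^2\le C\min(\rho,k^{-2}).
\]
Hence $J\le C_T\sqrt\rho$. The Burkholder--Davis--Gundy inequality gives $\E|Z_t(x)-Z_s(y)|^q\le C_{T,q}\,\rho^{q/4}$ for $q\ge2$. Now apply Kolmogorov's criterion \cite[Theorem I.2.1]{RY} with $q>40$.
\end{proof}

\begin{lemma}[Selection and tightness]\label{L:basic}
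Let $\beta\in\R$ and $t>0$.
\begin{itemize}
\item[(i)] For $f\in\calB$, the law $\Pm_f$ of the path up to time $t$ has density
\begin{equation}\label{density}
D_t(u):=\exp\Big(\frac\beta\gamma\big(\av{u_t}-\av{u_0}\big)-\frac{\beta^2}{2\gamma}\int_0^tV(u_s)\,ds\Big)\in\big(0,e^{|\beta|/\gamma}\big]
\end{equation}
with respect to $\Pm^0_f$.
\item[(ii)] For each $\eta>0$ there is a compact set $\Gamma\subset\calC$ such that $\Pm_f(u_s\notin\Gamma)\le\eta$ for all $f\in\calB$ and $s\in[t/2,t]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Apply Girsanov's theorem to a neutral solution, with $\theta=\frac\beta\gamma\sigma(u)$ up to time $t$. This adds the drift $\sigma(u)\theta=\beta u(1-u)$, so the new law is $\Pm_f$ by uniqueness. The density equals \eqref{density} by \eqref{mass} with $\beta=0$.

(ii) By (i) we may take $\beta=0$. Then $u_s=S_sf+Z_s$, with $Z$ as in Lemma \ref{L:conv}. The functions $S_sf$, for $f\in\calB$ and $s\ge t/2$, have a common Lipschitz constant. By Markov's inequality, we can take $\Gamma$ to be the set of functions in $\calC$ whose $\frac15$-H\"older seminorm is at most a large constant.
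\end{proof}

\end{document}
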